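\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}

\title[Sums of three polygonal numbers]{A short proof of almost universality for sums of three polygonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haensch and Kane proved that if $m\not\equiv 2\pmod 3$ and $4\nmid m$, then every large integer is a sum of three generalized $m$-gonal numbers. We deduce this in about a page from the bounds of Siegel and of Iwaniec and Duke, without the Siegel--Weil formula, local densities or a check of local solubility. We also prove the required case of the Iwaniec--Duke bound directly, without the Kuznetsov formula, the Shimura lift or Deligne's bound.
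\end{abstract}
\maketitle

\section{Introduction}

Let $m\geq 3$. The values of $p_m(x)=\frac{(m-2)x^2-(m-4)x}{2}$ at $x\in\Z$ are called the generalized $m$-gonal numbers. Fermat's assertion that $m$ such numbers suffice to represent any natural number was confirmed by Lagrange for $m=4$, by Gauss for $m=3$ and by Cauchy in general. Guy \cite{Guy} observed that small integers force the number of summands to grow with $m$, and suggested that large integers should need far fewer. We are concerned here with three summands, that is, with
\[
P_m(x,y,z):=p_m(x)+p_m(y)+p_m(z).
\]
One says that $P_m$ is \emph{almost universal} if only finitely many natural numbers lie outside $P_m(\Z^3)$. Our aim is a simple proof of the following theorem of Haensch and Kane \cite[Theorem 1.1]{HK}.

\begin{theorem}\label{thm:main}
The sum $P_m$ is almost universal for every $m\geq 3$ with $m\not\equiv 2\pmod 3$ and $4\nmid m$.
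\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item As in \cite{HK}, Siegel's bound for class numbers makes the proof ineffective.
\item The method of \cite{HK} was extended to weighted sums by Man and Mehta \cite{MM} and to mixed sums by Wu and Pan \cite{WP}. The general theory behind it is due to Duke and Schulze-Pillot \cite{DSP} and was developed further by Kane and Kim \cite{KK}.
\end{enumerate}
\end{remarks}

Completing the square turns the problem into one about sums of three squares in a fixed residue class. In the works just mentioned, the number of solutions is compared with a coefficient of an Eisenstein series. Most of the proof in \cite{HK} goes into showing that this coefficient is large. The Siegel--Weil formula for lattice cosets expresses it as a product of local densities, the equation is solved over every $\Z_p$, and the densities at the bad primes are examined.

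We instead compare the residue classes with one another. Gauss's three squares theorem provides many solutions in \emph{some} class, and an elementary count shows that the theta function of that class differs from ours by a cusp form. No main term has to be computed. To state the outcome, fix $N\in\N$ divisible by $4$, write $|\bx|^2=x_1^2+x_2^2+x_3^2$, and set
\[
r_3(\ell):=\#\{\bx\in\Z^3:|\bx|^2=\ell\},\qquad
r_{\bh}(\ell):=\#\{\bx\in N\Z^3+\bh:|\bx|^2=\ell\}.
\]

\begin{theorem}\label{thm:classes}
Suppose that $\bh\in\Z^3$ satisfies $|\bh|^2\equiv 3\pmod 8$ and $\gcd(|\bh|^2,N)=1$. Let $W$ be the set of $\bg\in(\Z/N\Z)^3$ with $|\bg|^2\equiv|\bh|^2\pmod{2N}$. There is an absolute constant $\delta>0$ such that, for positive $\ell\equiv|\bh|^2\pmod{2N}$,
\[
r_{\bh}(\ell)=\frac{r_3(\ell)}{\#W}+O_N\big(\ell^{1/2-\delta}\big).
\]
\end{theorem}

Equidistribution statements of this kind go back to Linnik (see \cite{EMV} and \cite{DSP}), and we claim no novelty for the statement. The principle that locally indistinguishable theta functions differ by a cusp form is Siegel's \cite{SiegelQF}. The observation that the integers $\ell$ arising from $P_m$ avoid the exceptional square classes, being prime to the level and $3$ modulo $8$, is taken from \cite{HK}.

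The error term comes from the Iwaniec--Duke bound (Proposition \ref{prop:ID}), which \cite{HK} also uses. For a reader who accepts that citation, the proof ends with Section \ref{sec:analytic}. The usual proof of the bound, however, requires Proskurin's version of the Kuznetsov formula and, for indices that are not squarefree, the Shimura lift and Deligne's bound (see \cite{Waibel}). So that this work is not merely hidden in a reference, we add a direct proof of the case we need. It follows the exponential sum method of Iwaniec \cite{Iwaniec} and gives a poor exponent, but it uses none of those three tools.

The paper is arranged as follows. Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:algebraic} contains the elementary count, and Theorems \ref{thm:classes} and \ref{thm:main} are proved in Section \ref{sec:analytic}. The direct proof of the coefficient bound is in Section \ref{sec:bound}.

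\section{Preliminaries}\label{sec:prelim}

\subsection{Setup for the algebraic part: Sums of three squares}
Let $\ell>3$ with $\ell\equiv3\pmod 8$. Gauss showed that $\ell$ has exactly $24h(-\ell)$ primitive representations as a sum of three squares, where $h(-\ell)$ is the class number of discriminant $-\ell$ (see \cite[Chapter 4]{Grosswald}). Siegel's bound \cite{Siegel}, which extends to non-fundamental discriminants by \cite[Corollary 7.28]{Cox}, therefore gives
\begin{equation}\label{eqn:GS}
r_3(\ell)\gg_\varepsilon \ell^{1/2-\varepsilon}\qquad\text{for }\ell\equiv 3\pmod 8.
\end{equation}

\subsection{Setup for the analytic part: Modular forms}
Write $z=x+iy$ for a point of the upper half-plane $\HH$, and $e(z):=e^{2\pi iz}$. For $4\mid M$, a \emph{modular form of weight $3/2$} on $\Gamma_1(M)$ is a function $f$, holomorphic on $\HH$ and at the cusps, such that
\[
f(\gamma z)=\leg{c}{d}(cz+d)^{3/2}f(z)\qquad\text{for }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_1(M),
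\]
with the conventions of \cite{Shimura}. If $\alpha\in\Q$ has denominator $c$, then as $y\to0$ the quantity $(cy)^{3/2}|f(\alpha+iy)|$ tends to the absolute value of the constant term of $f$ at $\alpha$. Hence $f$ is a cusp form if and only if
\begin{equation}\label{eqn:cusp}
\lim_{y\to0}y^{3/2}f(\alpha+iy)=0\qquad\text{for all }\alpha\in\Q.
\end{equation}
By \cite[Proposition 2.1]{Shimura} (with $A=NI_3$ and $z\mapsto 2Nz$), for every $\bg\in\Z^3$ the theta function
\[
\Theta_{\bg}(z):=\sum_{\ell\geq0}r_{\bg}(\ell)e(\ell z)
\]
is a modular form of weight $3/2$ on $\Gamma_1(4N^2)$.

\begin{proposition}[Iwaniec, Duke]\label{prop:ID}
There is an absolute constant $\delta>0$ such that every cusp form $f=\sum a(\ell)e(\ell z)$ of weight $3/2$ on $\Gamma_1(M)$ satisfies $a(\ell)\ll_f\ell^{1/2-\delta}$ for all non-square $\ell$ prime to $M$.
\end{proposition}

In the literature one finds $a(\ell)\ll\ell^{13/28+\varepsilon}$ for cusp forms on $\Gamma_0(M)$, with any character, that are orthogonal to the unary theta functions; see \cite{Duke,DSP} and \cite[Theorem 1]{Waibel}. Proposition \ref{prop:ID} follows by decomposing $f$ according to characters, because the unary theta functions of level $M$ are supported on integers $tk^2$ with $t\mid M$. An independent proof is given in Section \ref{sec:bound}.

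\section{Algebraic part}\label{sec:algebraic}

In this section and the next, $N$, $\bh$ and $W$ are as in Theorem \ref{thm:classes}. Since $N$ is even, $|\bg|^2$ modulo $2N$ depends only on $\bg$ modulo $N$, so $W$ is well defined. We represent its elements by integer vectors.

\begin{lemma}\label{lem:count}
Let $c\in\N$ and $k\in\Z$. The number of $\bx\in(\Z/c\Z)^3$ with $|N\bx+\bg|^2\equiv k\pmod c$ is the same for all $\bg\in W$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume that $c$ is a power of a prime $p$. If $p\nmid N$, then $\bx\mapsto N\bx+\bg$ permutes $(\Z/c\Z)^3$, and the claim follows.

If $p\mid N$, then $p\nmid|\bg|^2$, so we may assume that $p\nmid g_1$. We have
\[
|N\bx+\bg|^2=|\bg|^2+2N\sum_{i=1}^3\varphi_i(x_i),\qquad \varphi_i(x):=\tfrac N2x^2+g_ix.
\]
In $\varphi_1(x)-\varphi_1(x')=(x-x')\big(g_1+\frac N2(x+x')\big)$ the second factor is prime to $p$, because $p\mid\frac N2$. Thus $\varphi_1$ permutes $\Z/c\Z$. It follows that $|N\bx+\bg|^2$ is uniformly distributed on the image of $|\bg|^2+2N\Z=|\bh|^2+2N\Z$ in $\Z/c\Z$.
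\end{proof}

\section{Analytic part}\label{sec:analytic}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Let $\bg\in W$, and let $\alpha\in\Q$ have denominator $c$. Sorting the vectors of $N\Z^3+\bg$ into classes modulo $Nc$ gives
\[
\Theta_{\bg}(\alpha+iy)=\sum_{\bx\bmod c}e\big(\alpha|N\bx+\bg|^2\big)\sum_{\bv\equiv N\bx+\bg\bmod Nc}e^{-2\pi y|\bv|^2}.
\]
The inner sum is a Riemann sum for a Gaussian integral, and it is asymptotic to $(Nc)^{-3}(2y)^{-3/2}$ as $y\to0$. By Lemma \ref{lem:count}, the limit of $y^{3/2}\Theta_{\bg}(\alpha+iy)$ is therefore independent of $\bg$. So, by \eqref{eqn:cusp},
\[
f:=\sum_{\bg\in W}\big(\Theta_{\bh}-\Theta_{\bg}\big)
\]
is a cusp form on $\Gamma_1(4N^2)$.

Now let $\ell\equiv|\bh|^2\pmod{2N}$. Every solution of $|\bx|^2=\ell$ reduces to an element of $W$, so the $\ell$-th coefficient of $f$ is $\#W\cdot r_{\bh}(\ell)-r_3(\ell)$. Moreover $\ell$ is prime to $4N^2$, and it is not a square since $\ell\equiv3\pmod 8$. Proposition \ref{prop:ID} completes the proof.
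\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
(A,B):=\begin{cases}\left(\frac{m-2}{2},\frac{4-m}{2}\right)&\text{if }m\equiv2\pmod4,\\[2pt]
\left(2(m-2),\,4-m\right)&\text{if $m$ is odd.}\end{cases}
\]
Then $Ax^2+Bx$ equals $p_m(x)$ in the first case and $p_m(2x)$ in the second. In both cases $A$ is even and prime to $B$, and $3\nmid A$ because $m\not\equiv2\pmod3$. Hence Theorem \ref{thm:classes} applies with $N=2A$ and $\bh=(B,B,B)$. Together with \eqref{eqn:GS}, it shows that for every large $n$ there is an $\bx\in\Z^3$ with
\[
4An+3B^2=\sum_{i=1}^3(2Ax_i+B)^2.
\]
This says that $n=\sum_{i=1}^3(Ax_i^2+Bx_i)$, so $P_m$ represents $n$.
\end{proof}

\section{A direct proof of the coefficient bound}\label{sec:bound}

We now prove Proposition \ref{prop:ID} with $\delta=1/2000$. The averaging over levels, the use of Sali\'e sums and the division into a bilinear and a linear range are all due to Iwaniec \cite{Iwaniec}. We depart from the usual proof in two places. The Kuznetsov formula is replaced by the familiar device of applying Cauchy--Schwarz to an incomplete Poincar\'e series. The Shimura lift and Deligne's bound are replaced by Lemma \ref{lem:mean}, a computation at one prime which we have not seen elsewhere.

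Let $\ell$ be large, non-square and prime to $M$. Implied constants may depend on $f$ and $M$, and $Y\preceq Z$ means that $Y\ll_\varepsilon\ell^\varepsilon Z$ for all $\varepsilon>0$. Set
\[
Q:=\ell^{1/100},\qquad P:=Q^4,\qquad V:=Q^{12}.
\]
Let $\PP$ be the set of primes in $(P,2P]$ not dividing $M\ell$, so that $\#\PP\gg P/\log P$. Let $\QQ$ be the set of positive multiples of $M$ all of whose prime factors divide $M\ell$. At most $Y^\varepsilon\prod_{p\mid M\ell}(1-p^{-\varepsilon})^{-1}\ll(\ell Y)^\varepsilon$ elements of $\QQ$ are $\leq Y$, and hence
\begin{equation}\label{eqn:tail}
\sum_{q\in\QQ}q^{-1/2}\preceq1,\qquad \sum_{q\in\QQ,\ q>Q}q^{-1/2}\preceq Q^{-1/2}.
\end{equation}

A bar over an integer denotes its inverse modulo the denominator, and sums over $d$ run over reduced residues. For odd $r>0$ put $\eta_r=1$ or $i$ according as $r\equiv1$ or $3\pmod4$. We use three classical facts. The first is Sali\'e's evaluation \cite[Lemma 12.4]{IK}: if $(r,2n)=1$, then
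\begin{equation}\label{eqn:Salie}
\sum_{d\bmod r}\leg dr e\Big(\frac{n(d+\bar d)}r\Big)=\eta_r\sqrt r\leg nr\sum_{\substack{uv=r\\(u,v)=1}}e\Big(2n\Big(\frac{\bar v}u-\frac{\bar u}v\Big)\Big).
\end{equation}
The second follows by completion from Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK}: for any interval $I$,
\begin{equation}\label{eqn:Weil}
\sum_{u\in I,\ (u,n)=1}e\Big(\frac{b\bar u}n\Big)\ll(b,n)\Big(n^{1/2+\varepsilon}+\frac{|I|}n\Big).
\end{equation}
For the third, let $\chi$ be a Dirichlet character modulo $D$, let $\beta$ have period $n$ with $|\beta|\leq1$, and let $\mu$ be the mean value of $\chi\beta$. Then
\begin{equation}\label{eqn:PV}
\sum_{u\in I}\chi(u)\beta(u)=\mu|I|+O\big(n(Dn)^{1/2+\varepsilon}\big).
\end{equation}
To see this, fix $u$ modulo $n$, factor out $(u,n)$ and detect the resulting reduced class by characters. Then use the P\'olya--Vinogradov inequality \cite[Theorem 12.5]{IK} for the non-principal characters that arise, and M\"obius inversion for the principal one.

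\subsection{Reduction to an exponential sum}
For $c>0$ divisible by $M$, define
\[
K(c):=\sum_{\substack{d\bmod c\\ d\equiv1\bmod M}}\leg cd e\Big(\frac{\ell(d+\bar d)}c\Big).
\]

\begin{lemma}\label{lem:Poincare}
There is a fixed smooth function $H$ on $(0,\infty)$, with $H(\lambda)\ll\lambda$ and $H'(\lambda)\ll\lambda$, such that
\[
\ell^{1/2}|a(\ell)|^2\preceq P\ell+\Big|\sum_{p\in\PP}\ \sum_{c\leq\ell,\ Mp\mid c}K(c)H(\ell/c)\Big|.
\]
\end{lemma}

\begin{proof}
Fix a smooth non-zero $\psi\geq0$ supported in $[1,2]$, and put $\phi(z):=\psi(\ell y)e(\ell x)$. Write
\[
(\phi|\gamma)(z):=\leg cd\Big(\frac{cz+d}{|cz+d|}\Big)^{-3/2}\phi(\gamma z).
\]
The function $F:=y^{3/2}f$ is bounded and invariant under this action of $\Gamma_1(M)$. For $p\in\PP$ let $\Gamma:=\Gamma_1(M)\cap\Gamma_0(p)$, let $\Gamma_\infty$ be its subgroup of translations, and let $\Phi:=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi|\gamma$. In $L^2(\Gamma\backslash\HH,\,dx\,dy/y^2)$ we have $\|F\|^2\ll p$. By unfolding, $\langle F,\Phi\rangle$ is a positive constant times $\ell^{1/4}a(\ell)$. Cauchy--Schwarz thus gives
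\begin{equation}\label{eqn:CS}
\ell^{1/2}|a(\ell)|^2\ll P\|\Phi\|^2.
\end{equation}

We unfold $\|\Phi\|^2$ into a sum over $\Gamma_\infty\backslash\Gamma/\Gamma_\infty$. The identity contributes $O(\ell)$. Any other double coset contributes $\int_\HH(\phi|\gamma)\overline\phi\,dx\,dy/y^2$, and $\gamma^{-1}$ gives the complex conjugate. For $c>0$, the substitution $z\mapsto(z-d)/c$ shows that this integral is $\leg cd e(\ell(a+d)/c)H(\ell/c)$, where
\[
H(\lambda):=\int_\HH\psi(\lambda y)\,\psi\Big(\frac{\lambda y}{|z|^2}\Big)e\Big(-\lambda x-\frac{\lambda x}{|z|^2}\Big)\Big(\frac z{|z|}\Big)^{-3/2}\frac{dx\,dy}{y^2}.
\]
On the support of the integrand we have $y\asymp1/\lambda$, $|z|\asymp1$ and $\lambda\geq\lambda y/|z|\geq1$. This gives the bounds for $H$ and $H'$, and shows that only $c\leq\ell$ contribute. Hence
\[
\|\Phi\|^2=O(\ell)+2\operatorname{Re}\sum_{c\leq\ell,\ Mp\mid c}K(c)H(\ell/c),
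\]
and it remains to sum \eqref{eqn:CS} over $p\in\PP$.
\end{proof}

Each $c$ in Lemma \ref{lem:Poincare} factors uniquely as $c=qr$ with $q\in\QQ$ and $(r,M\ell)=1$, and here $r>1$. Since $\leg cd=\leg qd\leg dr$ for $d\equiv1\pmod4$, the sum $K(c)$ is the product of a sum modulo $q$ and the sum \eqref{eqn:Salie} with $n=\ell\bar q$. We pair $(u,v)$ with $(v,u)$ and use
\[
\frac{\overline{qv}}u+\frac{\overline{qu}}v+\frac{\overline{uv}}q\equiv\frac1{quv}\pmod1
\]
to obtain
\begin{equation}\label{eqn:K}
K(c)=\sqrt{c/q}\,\sum_\pm e\Big(\pm\frac{2\ell}c\Big)\sum_{uv=r,\ v<u}w^\pm_q(u,v).
\end{equation}
Here, with $r=uv$,
\[
w^\pm_q(u,v):=\eta_r\leg{\ell q}r e\Big(\mp\frac{4\ell\,\overline{qu}}v\Big)\sum_{\substack{d\bmod q\\ d\equiv1\bmod M}}\leg qd e\Big(\frac{\ell\bar r(d+\bar d\mp2)}q\Big)
\]
if $(u,v)=(r,M\ell)=1$, and $w^\pm_q(u,v):=0$ otherwise. We fix the sign and omit it from the notation. The trivial bound is $|w_q|\leq q$.

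\subsection{A vanishing mean value}
For $p\in\PP$ and $v$ prime to $M\ell$, let $\mu_{p,v}(q)$ be the mean value of the periodic function $u\mapsto\mathbf 1_{p\mid uv}\,w_q(u,v)$. The next lemma is the only place where we use that $\ell$ is not a square.

\begin{lemma}\label{lem:mean}
We have $\sum_{q\in\QQ}q^{-3/2}\mu_{p,v}(q)=0$.
\end{lemma}

\begin{proof}
The series converges absolutely by \eqref{eqn:tail}. Choose a prime $s$ for which $\nu:=\ord_s\ell$ is odd; then $s\nmid M$. Write $\ell=s^\nu\ell_1$ and $q=s^kq_1$ with $s\nmid q_1$. We fix $q_1$ and show that the sum over $k\geq0$ vanishes.

For $r=uv$ prime to $M\ell$, quadratic reciprocity in the form $\eta_{ab}=\eta_a\eta_b\leg ab\leg ba$ gives
\[
\eta_r\leg{\ell q}r=\eta_{s^{k+1}r}\leg{\ell_1q_1}{s^{k+1}r}\cdot\eta_{s^{k+1}}^{-1}\leg{\ell_1q_1r}s^{k+1}.
\]
We also split the sum over $d$ into sums modulo $q_1$ and modulo $s^k$. The first of these depends on $k$ and $u$ only through $s^ku$, and so does $e(\mp4\ell\,\overline{qu}/v)$. For $s\nmid u$ we therefore have
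\[
\mathbf 1_{p\mid uv}\,w_q(u,v)=\mathcal A(s^ku)\,\mathcal B_k\Big(\frac{\ell_1}{q_1uv}\Big),
\]
where $\mathcal A$ is independent of $k$ and has period $p\ell_1q_1v$, which is prime to $s$, and where for $\xi\in\Z_s^\times$
\[
\mathcal B_k(\xi):=\eta_{s^{k+1}}^{-1}\leg\xi s^{k+1}\sum_{d\bmod s^k}\leg ds^ke\Big(\frac{s^\nu\xi\bar d(d\mp1)^2}{s^k}\Big).
\]
Give $\Z_s$ volume $1$. By the Chinese remainder theorem, $\mu_{p,v}(q)$ is the mean of $\mathcal A$ times $\int_{\Z_s^\times}\mathcal B_k(\xi)\,d\xi$. This integral vanishes for $k=0$. For $k\geq1$ we write the sum over $d$ as $s^k$ times an integral over $t\in\Z_s^\times$, replace $\xi$ by $t\xi$, and absorb the unit part of the square $(t\mp1)^2$ into $\xi$. This gives
\[
\int_{\Z_s^\times}\mathcal B_k(\xi)\,d\xi=s^k\int_{\Z_s^\times}\leg ts J_k\big(\nu+2\ord_s(t\mp1)\big)\,dt,
\]
where, for odd $j$, the evaluation of Ramanujan and Gauss sums yields
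\[
J_k(j):=\eta_{s^{k+1}}^{-1}\int_{\Z_s^\times}\leg\xi s^{k+1}e\Big(\frac{s^j\xi}{s^k}\Big)d\xi=
\begin{cases}1-1/s&\text{if $k$ is odd and }k\leq j,\\ s^{-1/2}&\text{if }k=j+1,\\0&\text{otherwise.}\end{cases}
\]
The sum over $k$ telescopes:
\[
\sum_{k\geq1}s^{-k/2}J_k(j)=\Big(1-\frac1s\Big)\big(s^{-1/2}+s^{-3/2}+\dots+s^{-j/2}\big)+s^{-j/2-1}=s^{-1/2}.
\]
As this is independent of $j$, we conclude that
\[
\sum_{k\geq0}s^{-3k/2}\int_{\Z_s^\times}\mathcal B_k(\xi)\,d\xi=s^{-1/2}\int_{\Z_s^\times}\leg ts dt=0.\qedhere
\]
\end{proof}

\subsection{Cancellation}

\begin{lemma}\label{lem:S}
For $X\leq\ell$ we have
\[
S(X):=\sum_{q\in\QQ}q^{-1/2}\sum_{p\in\PP}\ \sum_{\substack{v<u,\ p\mid uv\\ quv\leq X}}w_q(u,v)\preceq\ell Q^{-1/2}.
\]
\end{lemma}

\begin{proof}
An integer up to $\ell$ has at most $25$ prime factors in $\PP$. So the terms with a given $q$ have total absolute value $\preceq Xq^{-1/2}$, and by \eqref{eqn:tail} we may restrict to $q\leq Q$. We split according to the size of $v$.

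\smallskip
\emph{The terms with $v>V$.} Either $(u,v)=(pu_1,v_1)$ or $(u,v)=(u_1,pv_1)$, and we treat the two cases separately. Fix $q$, one of the cases, and the class of $p$ modulo $q$, and let $T$ be the corresponding sum of $w_q(u,v)$. The factors $\eta_r$ and $\leg qr$ and the sum over $d$ depend only on $r$ modulo $q$. Hence
\[
T=\sum_{\substack{u_1v_1\leq\ell/P\\(v_1,M\ell)=1}}\beta(u_1,v_1)\sum_p\leg\ell pE_p(u_1,v_1),\qquad|\beta|\leq q,
\]
where $E_p:=e(\mp4\ell\,\overline{qu}/v)$ if $u$ and $v$ are coprime, $V<v<u$ and $quv\leq X$, and $E_p:=0$ otherwise. By Cauchy--Schwarz,
\[
|T|^2\preceq\frac{q^2\ell}P\sum_{p,p'}\ \sum_{(v_1,M\ell)=1}\Big|\sum_{u_1}E_p\overline{E_{p'}}\Big|.
\]
The terms with $p=p'$ contribute $\preceq\ell$ to the sum on the right.

If $p\neq p'$, the inner sum is either empty or of the form \eqref{eqn:Weil}, with $|I|\leq\ell/(Pv_1)$. The modulus is $n=v_1$ in the first case and $n=pp'v_1$ in the second. In both cases $b$ is $p-p'$ times a unit modulo $n$, so $(b,n)<P$. The inner sum is thus $\preceq P^2v_1^{1/2}+\ell v_1^{-2}$. Since $V/(2P)<v_1\leq\sqrt\ell$, the terms with $p\neq p'$ contribute
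\[
\preceq P^4\ell^{3/4}+P^3\ell/V\ll\ell.
\]
Therefore $T\preceq q\ell P^{-1/2}$. Summing over the classes modulo $q$, and then over $q\leq Q$ with weight $q^{-1/2}$, gives $\preceq Q^{3/2}\ell P^{-1/2}=\ell Q^{-1/2}$.

\smallskip
\emph{The terms with $v\leq V$.} Fix $p$, $q$ and $v$, with $v$ prime to $M\ell$. As a function of $u$, the summand $\mathbf 1_{p\mid uv}\,w_q(u,v)$ is the character $\leg{4\ell}u$ times a function of period $pqv$ that is bounded by $q$. By \eqref{eqn:PV}, its sum over $v<u\leq X/(qv)$ is
\[
\mu_{p,v}(q)\frac X{qv}+O\big(q(pqv)^{3/2}\ell^{1/2+\varepsilon}\big),
\]
the omitted range $u\leq v$ being absorbed in the error. The errors contribute
\[
\preceq PVQ^{1/2}(PQV)^{3/2}\ell^{1/2}=\ell^{0.92}
\]
to $S(X)$. By Lemma \ref{lem:mean}, the main terms contribute
\[
X\sum_{v\leq V}\frac1v\sum_{p}\sum_{q\leq Q}\frac{\mu_{p,v}(q)}{q^{3/2}}
=-X\sum_{v\leq V}\frac1v\sum_{q>Q}\sum_{p}\frac{\mu_{p,v}(q)}{q^{3/2}}.
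\]
We have $|\mu_{p,v}(q)|\leq q$ for the $O(1)$ primes $p\in\PP$ dividing $v$, and $|\mu_{p,v}(q)|\leq q/p$ for the others. So $\sum_p|\mu_{p,v}(q)|\ll q$, and \eqref{eqn:tail} shows that the last expression is $\preceq\ell Q^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ID}]
Insert \eqref{eqn:K} into Lemma \ref{lem:Poincare}. For each sign we obtain the sum $S(\ell)$ with its terms weighted by $G(quv)$, where
\[
G(c):=\sqrt c\,e(\pm2\ell/c)H(\ell/c).
\]
For $c\leq\ell$ we have $G(c)\ll\ell c^{-1/2}$ and $G'(c)\ll\ell^2c^{-5/2}$. Put $C:=\ell Q^{-1/4}$. The terms of $S(X)$ have total absolute value $\preceq X$, so the weighted terms with $quv\leq C$ contribute $\preceq\ell C^{1/2}$. By partial summation and Lemma \ref{lem:S}, the others contribute $\preceq\ell Q^{-1/2}\cdot\ell^2C^{-3/2}$. Both bounds equal $\ell^{3/2}Q^{-1/8}$, which exceeds $P\ell$. Hence $|a(\ell)|^2\preceq\ell Q^{-1/8}$, that is, $a(\ell)\preceq\ell^{1/2-1/1600}$.
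\end{proof}

\end{document}
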